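\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\hull}[1]{\langle #1 \rangle}

\title{Booleanization via the Wagner--Preston representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Lawson's theorem that every inverse semigroup with zero has a Booleanization.
We show that it is the Boolean inverse semigroup of partial bijections generated by the Wagner--Preston representation on the non-zero elements.
The proof needs no filters, groupoids or equational axiomatization, and no form of the axiom of choice.
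It also yields a test for recognizing the Booleanization, which we apply to Paterson's universal groupoid and to the polycyclic monoids.
\end{abstract}
\maketitle

\section{Introduction}

Our purpose is to give a simple proof of the following theorem of Lawson \cite[Theorem~1.1]{L}.

\begin{theorem}[Booleanization]\label{them:main}
Every inverse semigroup with zero $S$ has an embedding $\beta \colon S \to \BB(S)$ into a Boolean inverse semigroup with the following property:
for each homomorphism $\theta \colon S \to T$ to a Boolean inverse semigroup, exactly one morphism $\gamma \colon \BB(S) \to T$ satisfies $\gamma\beta = \theta$.
\end{theorem}

The semigroup $\BB(S)$ originates in the work of Paterson \cite[Chapter~4]{Paterson}.
Lawson and Lenz \cite{LL} proved its universality for a restricted class of homomorphisms.
Two proofs of the full theorem appear in \cite{L}: one uses the prime filters of the distributive completion of $S$, and the other the proper filters of $S$.
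Both define $\gamma$ by a formula, and most of the labour lies in showing that the formula is well defined.
Kudryavtseva \cite{K} treats a generalization by means of non-commutative Stone duality.
The quickest earlier route is Wehrung's \cite[Section~3]{W2}, stated for homomorphisms that need not preserve zero:
Boolean inverse semigroups form a variety in an enlarged signature, and so universal objects exist.
There the work lies in the equational axiomatization \cite[Chapter~3]{W1}.

We need neither the axiomatization nor an analysis of when two expressions give the same element of $\BB(S)$, because we construct the \emph{graph} of $\gamma$.
Take $\beta$ to be the Wagner--Preston representation, and form the Boolean inverse semigroup generated by the pairs $(\beta(a),\theta(a))$.
This is the graph of a morphism as soon as its first projection is injective, and injectivity comes down to the fact that $\beta(a)$ sends $a^{-1}a$ to $a$.

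The closest earlier work is \cite[Section~3]{W2}.
Our Lemma~\ref{lem:cells} and its proof are a lighter version of Lemmas~3.2 and~3.4 there, and the device of evaluating a Wagner--Preston map at an idempotent occurs in Lemmas~3.5 and~3.6 there.
Wehrung uses these tools to study a universal object already known to exist.
Our contribution is to apply them inside a product of two factors, where they prove existence and identify the object in one step.
None of the results just mentioned is assumed in our proof.

\medskip
From inverse semigroup theory we require only the basic properties of the natural partial order and the Wagner--Preston theorem \cite[Sections~1.4, 1.5]{Book}.
Our inverse semigroups have a zero, homomorphisms preserve it, and maps are composed from right to left.
We write $\EE(S)$ for the set of idempotents of $S$ and put $\dd(a) = a^{-1}a$.
Elements $a$ and $b$ are \emph{compatible} if $a^{-1}b$ and $ab^{-1}$ are idempotents.
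Recall that elements with a common upper bound are compatible, and that everything below an idempotent is an idempotent.

A \emph{Boolean algebra} need not have a top.
The \emph{difference} $e \setminus f$ is the unique complement of $e \wedge f$ in the interval $[0,e]$.
By uniqueness, a map of Boolean algebras that preserves $0$, $\wedge$ and $\vee$ preserves differences.
An inverse semigroup $T$ is \emph{Boolean} if $\EE(T)$ is a Boolean algebra, compatible pairs have joins, and multiplication distributes over these joins.
A \emph{morphism} is a homomorphism of Boolean inverse semigroups that preserves these joins.
The monoid $I(X)$ of partial bijections of a set $X$ is Boolean, its joins being unions.
A direct product of Boolean inverse semigroups is Boolean, with everything computed coordinatewise, and its projections are morphisms.
Any semigroup isomorphism between Boolean inverse semigroups is an order isomorphism, and hence a morphism.

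By induction, a finite subset of a Boolean inverse semigroup has a join whenever it has an upper bound, the empty join being $0$.
Multiplication, inversion and morphisms all respect such joins.
Distributivity shows that a finite join of idempotents is an idempotent.
Thus a morphism restricts to a lattice homomorphism on idempotents, and so preserves their differences.

A \emph{subalgebra} of a Boolean inverse semigroup $T$ is a subset that contains $0$ and is closed under products, inverses, joins of compatible pairs and differences of idempotents.
It is itself Boolean, and its inclusion in $T$ is a morphism.
The \emph{hull} $\hull{\theta}$ of a homomorphism $\theta \colon S \to T$ is the smallest subalgebra containing $\theta(S)$.
From now on, $T$ and $U$ always denote Boolean inverse semigroups.
The next two lemmas are standard.

\begin{lemma}\label{lem:hull}
Let $\theta \colon S \to T$ be a homomorphism and $\pi \colon T \to U$ a morphism.
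\begin{enumerate}
\item The restriction of $\pi$ to $\hull{\theta}$ is determined by $\pi\theta$.
\item If $\pi$ is injective on $\hull{\theta}$, then it maps $\hull{\theta}$ isomorphically onto $\hull{\pi\theta}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Morphisms preserve the operations that define subalgebras, so the set on which two morphisms agree is a subalgebra.

(2) For the same reason $\pi^{-1}(\hull{\pi\theta})$ is a subalgebra, whence $\pi(\hull{\theta}) \subseteq \hull{\pi\theta}$.
An injective homomorphism reflects idempotents and therefore compatibility.
So $\pi(\hull{\theta})$ is a subalgebra, which gives the reverse inclusion.
\end{proof}

\begin{lemma}\label{lem:injective}
Let $\pi \colon T \to U$ be a morphism.
Suppose that $\pi(x)$ is zero only if $x$ is zero, and is an idempotent only if $x$ is an idempotent.
Then $\pi$ is injective.
\end{lemma}
\begin{proof}
Let $\pi(x) = \pi(y)$.
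Then $\pi(\dd(x) \setminus \dd(y)) = 0$ and $\pi(xy^{-1})$ is an idempotent.
Hence $\dd(x) \leq \dd(y)$ and $xy^{-1}$ is an idempotent, so that $x = (xy^{-1})y \leq y$.
In the same way $y \leq x$.
\end{proof}

\section{Proof of Theorem~\ref{them:main}}

We first define $\BB(S)$ and describe its elements, and then establish the universal property.

\subsection{Construction}

The Wagner--Preston theorem says that assigning to $a \in S$ the partial bijection $x \mapsto ax$ with domain $\dd(a)S$ is an injective multiplicative map from $S$ to $I(S)$.
Each of these partial bijections fixes $0$.
Deleting that point, we obtain an injective homomorphism
$$\beta \colon S \to I(X), \qquad X = S \setminus \{0\},$$
which now sends $0$ to the empty map.
Define
$$\BB(S) = \hull{\beta}.$$
This is a Boolean inverse semigroup in which $\beta$ embeds $S$.

Let $\theta \colon S \to T$ be any homomorphism.
For a non-zero $a \in S$ and a finite, possibly empty, set $F$ of idempotents strictly below $\dd(a)$, put
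$$\theta[a;F] = \theta(a) \Bigl( \theta(\dd(a)) \setminus \bigvee_{f \in F} \theta(f) \Bigr).$$
We call these elements of $\hull{\theta}$ the \emph{cells} of $\theta$.
The notation will always carry these assumptions on $a$ and $F$.
A morphism $\pi \colon T \to U$ takes $\theta[a;F]$ to $(\pi\theta)[a;F]$.

\begin{lemma}\label{lem:cells}
Each element of $\hull{\theta}$ is a finite, possibly empty, join of cells.
\end{lemma}
\begin{proof}
Let $A$ be the Boolean subalgebra of $\EE(T)$ generated by $\theta(\EE(S))$.
For $s \in \theta(S)$, the map $p \mapsto s^{-1}ps$ on $\EE(T)$ preserves $0$, meets and joins, and hence differences.
It maps $\theta(\EE(S))$ into itself, and therefore maps $A$ into itself.
The identities
$$(sp)(tq) = st\,(t^{-1}pt)q, \qquad (sp)^{-1} = s^{-1}(sps^{-1}) \qquad (s,t \in \theta(S),\ p,q \in A)$$
now show that $\theta(S)A$ is an inverse subsemigroup of $T$.
It contains $\theta(S)$, since $s = s\,\dd(s)$.

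Let $J$ consist of those elements of $T$ that are finite joins of elements of $\theta(S)A$.
Then $J$ is closed under products, inverses and compatible joins, and $JA \subseteq J$.
If such a join is an idempotent, then so is each of its terms $sp$, giving $sp = \dd(sp) = \dd(s)p \in A$.
Thus any idempotents $x,y \in J$ lie in $A$, and $x \setminus y = x(x \setminus y) \in J$.
So $J$ is a subalgebra, and $\hull{\theta} \subseteq J$.

Since $\theta(\EE(S))$ is closed under meets, disjunctive normal form expresses each element of $A$ as a finite join of elements $\theta(e) \setminus \bigvee_{i=1}^{n} \theta(g_i)$, where $e, g_i \in \EE(S)$ and $n \geq 0$.
Each element of $J$ is therefore a finite join of elements
$$\theta(b) \Bigl( \theta(e) \setminus \bigvee_{i} \theta(g_i) \Bigr)
= \theta(a) \Bigl( \theta(\dd(a)) \setminus \bigvee_{i} \theta(f_i) \Bigr),$$
where $b \in S$, $a = be$ and $f_i = \dd(a)g_i$.
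Such an element is zero if $a = 0$ or if some $f_i$ equals $\dd(a)$, and otherwise it is a cell.
\end{proof}

In particular, $\BB(S)$ has a concrete description.
The cell $\beta[a;F]$ is left multiplication by $a$ on the non-zero elements of $\dd(a)S \setminus \bigcup_{f \in F} fS$,
and $\BB(S)$ consists of those partial bijections of $X$ that are finite unions of such maps.

\subsection{Universality}

Call a homomorphism $\theta \colon S \to T$ \emph{independent} if each cell $\theta[a;F]$ is non-zero, and is an idempotent only when $a$ is an idempotent.

\begin{lemma}\label{lem:regular}
The homomorphism $\beta$ is independent.
\end{lemma}
\begin{proof}
If $f < \dd(a)$ then $\dd(a) \notin fS$.
So $\beta[a;F]$ is defined at $\dd(a)$, which it sends to $a$.
Hence it is not the empty map, and it can be a partial identity only if $a = \dd(a)$.
\end{proof}

\begin{proposition}\label{prop:key}
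Let $\varphi \colon S \to T$ be a homomorphism and $\pi \colon T \to U$ a morphism.
If $\pi\varphi$ is independent, then $\pi$ maps $\hull{\varphi}$ isomorphically onto $\hull{\pi\varphi}$.
\end{proposition}
\begin{proof}
Let $x \in \hull{\varphi}$.
By Lemma~\ref{lem:cells} we may write
$$x = \bigvee_{j=1}^{m} \varphi[a_j;F_j], \qquad \text{so that} \qquad \pi(x) = \bigvee_{j=1}^{m} (\pi\varphi)[a_j;F_j].$$
The cells of $\pi\varphi$ are non-zero, so $\pi(x) = 0$ forces $m = 0$ and $x = 0$.
If $\pi(x)$ is an idempotent, then so is each $(\pi\varphi)[a_j;F_j]$, hence each $a_j$, hence each $\varphi[a_j;F_j]$, and hence $x$.
Thus $\pi$ is injective on $\hull{\varphi}$ by Lemma~\ref{lem:injective}, and Lemma~\ref{lem:hull}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{them:main}]
Given $\theta \colon S \to T$, define
$$\varphi \colon S \to I(X) \times T, \qquad \varphi(a) = (\beta(a), \theta(a)),$$
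and let $\pi_1$ and $\pi_2$ be the two projections.
Since $\pi_1\varphi = \beta$ is independent, Proposition~\ref{prop:key} shows that $\pi_1$ restricts to an isomorphism $\iota \colon \hull{\varphi} \to \BB(S)$.
The morphism $\gamma = \pi_2\iota^{-1}$ satisfies $\gamma\beta = \pi_2\varphi = \theta$.
It is unique by Lemma~\ref{lem:hull}(1).
\end{proof}

\begin{remark}
Being a morphism, $\gamma$ satisfies
$$\gamma \Bigl( \bigcup_{j=1}^{m} \beta[a_j;F_j] \Bigr) = \bigvee_{j=1}^{m} \theta[a_j;F_j].$$
This is the counterpart of the formula taken as a definition in \cite{L}.
That the join on the right exists, and depends only on the union on the left, is here a consequence of the theorem.
\end{remark}

\begin{remark}
The last step is modelled on the classical construction of free objects inside a direct product \cite[Section~V.6]{ML}.
That construction would take one factor for each homomorphism $S \to \hull{\theta}$, up to isomorphism, there being only a set of these because $|\hull{\theta}| \leq |S| + \aleph_0$.
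The hull of the diagonal map is then universal, by the projections and Lemma~\ref{lem:hull}(1), but one is left with no way of telling which of its elements are equal.
Proposition~\ref{prop:key} shows that the single factor $\beta$ does the work of all of them.
\end{remark}

\section{Applications and examples}

The proof is complete, and nothing in this section is needed for it.
We show that the same argument identifies other models of $\BB(S)$.

\subsection{Computations}

\begin{theorem}\label{them:test}
Let $\theta \colon S \to T$ be a homomorphism.
The induced morphism $\gamma$ maps $\BB(S)$ isomorphically onto $\hull{\theta}$ if and only if $\theta$ is independent.
\end{theorem}
\begin{proof}
If $\theta = \gamma\beta$ is independent, apply Proposition~\ref{prop:key} to $\beta \colon S \to \BB(S)$ and $\gamma$.
Conversely, if $\gamma$ is injective then it reflects zero and idempotents, and so $\theta$ inherits independence from $\beta$.
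\end{proof}

\begin{example}
The clause about idempotents cannot be dropped from the definition of independence.
In $I(\{1,2,3\})$, let $g$ be the transposition $(1\,2)$ and let $e$ be the identity on $\{1,2\}$.
Put $S = \{0,e,ge,1,g\}$ and let $\theta$ be the inclusion.
No cell is zero, but $\theta[g;\{e\}]$ is the identity on $\{3\}$.
The hull of $\theta$ has six elements, whereas $\BB(S)$ has nine.

Here compatible elements of $S$ are comparable, so $S$ is distributive and every homomorphism from $S$ preserves compatible joins.
It follows that the theorem in Section~2.5 of the arXiv text of \cite{L}, which identifies the Boolean hull of a distributive subalgebra with its Booleanization, needs an additional hypothesis.
\end{example}

\subsection{Paterson's universal groupoid}

We use the description of the universal groupoid $\mathsf{G}_u(S)$ by filters; see \cite{Lenz, LMS, LL} for the following facts.
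Its elements are the filters of $S$ that omit $0$, and its identities are those that contain an idempotent.
Its compact-open partial bisections form a Boolean inverse semigroup $\mathsf{KB}(\mathsf{G}_u(S))$, in which the idempotents are the members consisting of identities, and joins and differences are set-theoretic.
If $U_a$ denotes the set of elements of $\mathsf{G}_u(S)$ containing $a$, then $\upsilon(a) = U_a$ defines a homomorphism $S \to \mathsf{KB}(\mathsf{G}_u(S))$.
The sets $U_a \setminus (U_{a_1} \cup \dots \cup U_{a_n})$, where $a \neq 0$, $n \geq 0$ and $a_i < a$, form a basis for the topology.
We can now recover the main result of \cite[Section~2.3]{L}.

\begin{theorem}
$\BB(S) \cong \mathsf{KB}(\mathsf{G}_u(S))$.
\end{theorem}
\begin{proof}
Since $U_a$ is a partial bisection, $\upsilon[a;F] = U_a \setminus \bigcup_{f \in F} U_{af}$.
So the cells of $\upsilon$ are exactly the basic open sets above.
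By compactness, $\hull{\upsilon}$ is the whole of $\mathsf{KB}(\mathsf{G}_u(S))$.
The cell $\upsilon[a;F]$ contains the principal filter $\{s \in S \colon a \leq s\}$, which is an identity only if $a$ is an idempotent.
Thus $\upsilon$ is independent and Theorem~\ref{them:test} applies.
\end{proof}

\subsection{The polycyclic monoids}

Let $\Sigma$ be a finite alphabet with $n \geq 2$ letters.
The non-zero elements of the polycyclic monoid $P_n$ are uniquely of the form $uv^{-1}$ with $u,v \in \Sigma^{\ast}$.
There is a homomorphism $\theta \colon P_n \to I(\Sigma^{\ast})$ taking $uv^{-1}$ to the \emph{prefix replacement} $vw \mapsto uw$, with domain $v\Sigma^{\ast}$ \cite[Section~9.3]{Book}.
The following should be compared with the Cuntz--Toeplitz monoid of \cite[Section~3.2]{L}.

\begin{theorem}
$\BB(P_n)$ is isomorphic to the monoid of those partial bijections of $\Sigma^{\ast}$ that are finite unions of prefix replacements and maps with a one-point domain.
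\end{theorem}
\begin{proof}
The non-zero idempotents strictly below $vv^{-1}$ are the $ww^{-1}$ in which $v$ is a proper prefix of $w$.
So every cell $\theta[uv^{-1};F]$ sends $v$ to $u$.
Hence $\theta$ is independent, and $\BB(P_n) \cong \hull{\theta}$.

The domain of such a cell is $v\Sigma^{\ast} \setminus (w_1\Sigma^{\ast} \cup \dots \cup w_k\Sigma^{\ast})$ for some words $w_i$.
If $N$ bounds the lengths of $v$ and the $w_i$, this domain is the union of a set of words of length less than $N$ and some sets $z\Sigma^{\ast}$ with $z$ of length $N$.
By Lemma~\ref{lem:cells}, every element of $\hull{\theta}$ is therefore of the stated kind.
Conversely, $\hull{\theta}$ contains the prefix replacements, and the one-point map $v \mapsto u$ is the cell $\theta[uv^{-1};F]$ with $F = \{ (vc)(vc)^{-1} \colon c \in \Sigma \}$.
\end{proof}

\end{document}
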